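\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Mappings of hypersurfaces into hyperquadrics]{Holomorphic Mappings of Real Hypersurfaces in $\mathbb C^2$\\ into Hyperquadrics in $\mathbb C^3$ and $\mathbb C^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a gap theorem in CR dimension one. Let $F$ map a real-analytic hypersurface $M\subset\C^2$, which is not Levi-flat, into a hyperquadric in $\C^3$. Unless $F(M)$ lies on an algebraic surface of degree at most five, every nontrivial mapping of $M$ into a hyperquadric in $\C^4$ is $F$ followed by a linear embedding. The degree and the target dimension are both optimal. We also classify, for arbitrary signatures, the hypersurfaces with two non-congruent mappings into hyperquadrics in $\C^3$. They are the tubes over Abel--Jacobi curves of possibly singular curves of genus two, and two explicit families lying on quadric surfaces.
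\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Results}

The mapping problem going back to Poincar\'e asks for all holomorphic mappings of one real hypersurface into another. If the target is a hyperquadric and the codimension is small, one expects that a single mapping accounts for all the others.

For $m\geq3$ every sufficiently smooth non-constant CR mapping from the sphere in $\C^m$ to the sphere in $\C^N$, $N\leq 2m-2$, is linear up to automorphisms, by Webster \cite{webster1}, Faran \cite{faran2} and Huang \cite{huang}. For a curved source of CR dimension $n$, Webster \cite{webster2} proved that an embedding of codimension one into a sphere is unique if $n\geq3$. Ebenfelt--Huang--Zaitsev \cite{ehz} extended this to codimension less than $n/2$. Ebenfelt--Shroff \cite{es} compared two embeddings into hyperquadrics whose codimensions add up to less than $n$. For $n=2$, Ebenfelt--Minor \cite{em} showed that there are at most two embeddings of codimension one into a sphere. These results for curved sources rest on the Gauss equation for the Chern--Moser tensor, which gives no information if $n=1$.

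For $n=1$ the expectation fails for the sphere itself. It has four classes of mappings into the sphere in $\C^3$ by Faran \cite{faran1}, and six classes of transversal mappings into the indefinite hyperquadric by Lebl \cite{lebl}. Reiter \cite{reiter} obtained both lists by one method. Into $\C^4$ there are continuous families of mappings \cite{dangelo}, and the sharp degree bound for them was found only recently by Hu--Shi--Yuan \cite{hsy}. For other sources in $\C^2$, Della Sala--Lamel--Reiter \cite{dlr} proved that generic embeddings into a hyperquadric in $\C^3$ are locally rigid.

We show that for $n=1$ the expectation is correct, even in codimension two, apart from algebraic exceptions of low degree.

A \emph{hyperquadric} in $\PP^N$ is the set of null lines of a nondegenerate indefinite Hermitian form $\langle\cdot,\cdot\rangle$ on $\C^{N+1}$. Throughout, $M\subset\C^2$ is a connected real-analytic hypersurface which is not Levi-flat. A \emph{mapping of $M$} into a hyperquadric $Q\subset\PP^N$ is a holomorphic map $F:U\to\PP^N$, defined on a connected neighborhood $U$ of $M$, with $F(M)\subset Q$. It is \emph{nontrivial} if $F(U)\not\subset Q$, and \emph{full} if $F(U)$ lies in no hyperplane. Two mappings are \emph{congruent} if they differ by a projective isomorphism between their target hyperquadrics. Our main result is the following.

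\begin{theorem}\label{thm:gap}
Let $F$ and $H$ be nontrivial mappings of $M$ into hyperquadrics $Q\subset\PP^3$ and $Q'\subset\PP^4$ of arbitrary signatures.
\begin{itemize}
\item[(i)] If $F(M)$ lies on no algebraic surface of degree at most five, then $H=A\circ F$ for a linear embedding $A:\PP^3\to\PP^4$ with $A(Q)\subset Q'$.
\item[(ii)] If $H$ is full and $M$ is not spherical, then $F(M)$ lies on a quadric, on a ruled surface of degree four or five, or on a quartic whose dual is again a quartic surface.
\end{itemize}
\end{theorem}

\begin{example}
The hypersurface $|w|^2+|z|^2-|z|^4+|z|^6=1$ is mapped into the unit sphere by $F=(w,zw,z^4)$, and the image lies on the irreducible quintic $Z_2^4=Z_1^4Z_3$. It also has the full mapping $H=(w,z,z^3,z^2)$ into a hyperquadric in $\C^4$. So the degree five cannot be lowered. The target dimension cannot be raised either, since any mapping into the sphere in $\C^3$ can be composed with the Whitney map into $\C^5$.
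\end{example}

If both targets have dimension three, we determine the exceptions exactly. Below, a Hermitian form on $\C^4$ is extended in the usual way to linear and to quadratic forms.

\begin{theorem}\label{thm:class}
Suppose that $M$ has two non-congruent nontrivial mappings into hyperquadrics in $\PP^3$, of equal or different signatures. Then near each point of a dense open subset, $M$ is biholomorphic to one of the following hypersurfaces.
\begin{itemize}
\item[(i)] A tube $\im w=\varphi(\im z)$ with $(\varphi'')^2=f(\varphi')\neq0$, where $f$ is a real polynomial of degree at most six.
\item[(ii)] The intersection of a hyperquadric in $\PP^3$ with an irreducible quadric $ad-bc=0$, where the pairs of linear forms $(a,c)$ and $(b,d)$ have equal or opposite Gram matrices.
\item[(iii)] The intersection of a hyperquadric in $\PP^3$ with an irreducible quadric $q(Z,Z)=0$, for which there is a linear involution $J$ of $\C^4$ with two-dimensional eigenspaces such that
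\[
\langle JZ,JW\rangle=\pm\langle Z,W\rangle,\qquad q(JZ,JZ)=q(Z,Z),
\]
and the quadratic forms $q(Z,Z)$ and $q(Z,JZ)$ are orthogonal.
\end{itemize}
Conversely, every germ of a Levi-nondegenerate hypersurface of this list has two such mappings. Every nonspherical tube in \emph{(i)} has infinitely many.
\end{theorem}

For the form $\sum\varepsilon_j|Z_j|^2$ and the quadric $\sum a_jZ_j^2=0$, with $\varepsilon_j=\pm1$ and $a_j>0$, case (ii) occurs if $\varepsilon_1a_1+\varepsilon_2a_2=\pm(\varepsilon_3a_3+\varepsilon_4a_4)$, and case (iii) occurs if $a_1^2+a_2^2=a_3^2+a_4^2$. The base of a tube in (i) is the Abel--Jacobi curve of $\eta^2=f(\xi)$. The tube is spherical exactly if $f$ is a square, so the theorems of Faran and Lebl concern the reducible curves of this family. We do not classify the mappings into $\C^4$ of the exceptional hypersurfaces in Theorem \ref{thm:gap}. In particular, we leave this problem open for the sphere.

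The proofs use projective geometry in place of curvature. Two mappings which are not linearly related are algebraic and live on a common projective surface. The Segre curves are components of plane sections, and the Hodge index theorem leaves three possibilities for these sections. This step is a version, for maps, of the Kronecker--Castelnuovo theorem on surfaces with many reducible plane sections. A general line and its polar line then cut out two mutually orthogonal sets of points. In $\C^5$ there is no room for both sets unless the degree is small. Orthogonal linear spans are used in a similar way for maps of balls by Gao--Ng \cite{gaong}.

Section \ref{sec:prelim} collects local facts, and Section \ref{sec:alg} proves algebraicity. Section \ref{sec:types} describes the plane sections, and Section \ref{sec:gap} proves Theorem \ref{thm:gap}. Section \ref{sec:tubes} treats the tubes, and Section \ref{sec:final} completes the proof of Theorem \ref{thm:class}. Standard facts on algebraic curves and surfaces can be found in \cite{acgh,bhpv,hartshorne}.

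\section{Preliminaries}\label{sec:prelim}

\subsection{Segre Curves}
We work near a Levi-nondegenerate point $o\in M$ with a defining function $\rho$, and we shrink $U$ freely. A bar over a complex manifold denotes the conjugate complex structure. Set
\[
\MM=\{(x,y)\in U\times\bar U:\rho(x,\bar y)=0\},\qquad Q_y=\{x:(x,y)\in\MM\}.
\]
Then $x\in Q_y$ if and only if $y\in Q_x$. A proper analytic subset of $\MM$ contains no open piece of the diagonal $M$, so it can be avoided by moving $o$.

The \emph{Segre curves} $Q_y$ are the solutions of an equation $w''=\Phi(z,w,w')$. With $p=w'$, the functions $(z,w,p)$ are coordinates on $\MM$. We use two classical facts, see \cite{cartan,merker}.
\begin{itemize}
\item[(S1)] $M$ is spherical if and only if $\Phi$ is a polynomial of degree at most three in $p$. In particular, $M$ is spherical if its Segre curves are lines in some coordinates.
\item[(S2)] If $M$ is not spherical, its infinitesimal automorphisms form a Lie algebra of dimension at most three.
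\end{itemize}

\subsection{Transversality and Nondegeneracy}
We use the same letter for a mapping and a local lift, and put $P_F(x,\bar y)=\langle F(x),F(y)\rangle$. The \emph{rank} of such a function is the rank of its matrix of Taylor coefficients. A nonzero real function of rank $r$ vanishing on $M$ equals $P_F$ for a full mapping $F$ into a hyperquadric in $\PP^{r-1}$. If $F$ and $H$ are congruent, then $P_H=\pm|h|^2P_F$ with $h$ holomorphic.

\begin{lemma}\label{lem:trans}
Let $F$ be a nontrivial mapping into a hyperquadric in $\PP^N$, $N\leq4$. After moving $o$, the function $P_F$ is a defining function of $M$, and $F$ is an immersion. If $M$ is not spherical, then $P_F$ has rank at least four, and $F$ is a full mapping into a hyperquadric in its linear span.
\end{lemma}

\begin{proof}
Write $P_F=a\rho^k$ with $a\not\equiv0$ on $M$, and assume $a(o)\neq0$. Choose coordinates in which $\rho=\im w-|z|^2$ up to terms of higher weight. Then $t^{-2k}P_F(tz,t^2w)$ tends to $a(o)(\im w-|z|^2)^k$ as $t\to0$. The limit has rank $\binom{k+2}{2}$, compare \cite{ahl}. Since $P_F$ has rank at most five, $k=1$.

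The Gram determinant of $F,F_z,F_w$ at $o$ is now a nonzero multiple of the Levi determinant. So $F$ is an immersion and the rank is at least three. If the rank is three, $P_F$ defines a local biholomorphism onto a hyperquadric in $\PP^2$. Otherwise the span of $F$ is $\C^5$, or it has dimension four and the form on it is nondegenerate.
\end{proof}

\begin{lemma}\label{lem:span}
Let $M$ be nonspherical, and let $F$ be a full mapping into a hyperquadric in $\PP^N$, $N\in\{3,4\}$. Then $F(Q_x)$ spans the hyperplane $F(x)^\perp$ for general $x$.
\end{lemma}

\begin{proof}
If the curves $F(Q_x)$ were lines, a general projection to $\PP^2$ and (S1) would show that $M$ is spherical. It remains to exclude that $N=4$ and the curves span planes.

Regard $G=\overline{F(y)}$ as a holomorphic function of $(z,w,p)$ on $\MM$. It is annihilated by $\partial_z+p\partial_w+\Phi\partial_p$. For fixed $x=(z,w)$ its values span a three-dimensional space $B_x\subset\C^5$. The derivatives $\partial_z,\partial_w$ induce linear maps $\alpha,\beta:B_x\to\C^5/B_x$, and $(\alpha+p\beta)G=0$.

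Suppose that $\alpha+p\beta$ has generic rank two. By Cramer's rule $G$ is proportional to $G_1=e_0+pe_1+p^2e_2$, where the $e_j(z,w)$ form a basis of $B_x$. Complete it to a basis of $\C^5$. The coordinates $K_j$ of $(\partial_z+p\partial_w)G_1$ have degree at most three in $p$. Since $(\partial_z+p\partial_w+\Phi\partial_p)G_1$ is proportional to $G_1$, we get
\[
\Phi=pK_0-K_1,\qquad 2p\Phi=p^2K_0-K_2 .
\]
Hence $\Phi$ is a polynomial and $p\Phi=pK_1-K_2$. This contradicts (S1).

So all maps of the pencil have rank at most one. They have no common kernel of dimension two or more. Indeed, either the values of $G$ would lie in a two-dimensional kernel, or $\alpha=\beta=0$ and $B_x$ would be constant. Therefore $\alpha=a\otimes n$ and $\beta=b\otimes n$ with independent linear forms $a,b$. Take a section $e$ of $B$ with $a(e)=1$ and $b(e)=0$. Then $\partial_wn\equiv\partial_w\partial_ze=\partial_z\partial_we\equiv0$ modulo $B+\C n$. In the same way $\partial_zn\equiv0$. Thus the four-dimensional space $B+\C n$ is constant, and $F$ is not full.
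\end{proof}

\section{Algebraicity}\label{sec:alg}

We make the following standing assumption.
\begin{itemize}
\item[($*$)] $M$ is not spherical. $F$ and $H$ are full mappings of $M$ into hyperquadrics in $\PP^3$ and $\PP^N$, where $N\in\{3,4\}$. If $N=3$, they are not congruent.
\end{itemize}
We write $\Pi_y=F(y)^\perp\subset\PP^3$.

\begin{proposition}\label{prop:alg}
On each Segre curve, $H$ is a rational function of $F$. The Zariski closure of $(F,H)(U)$ in $\PP^3\times\PP^N$ is a surface.
\end{proposition}

\begin{proof}
The first statement is the usual reflection identity, see \cite{forstneric}. For $Z$ near $F(o)$, consider the smooth curve $\Gamma_Z=\{y\in\bar U:\langle Z,F(y)\rangle=0\}$ with its tangent field
\[
L_Z=\langle Z,F_w(y)\rangle\partial_{\bar z}-\langle Z,F_z(y)\rangle\partial_{\bar w}.
\]
We have $\Gamma_{F(x)}=Q_x$. The covectors $\ell_j(y,Z)=L_Z^j\langle\cdot,H(y)\rangle$ are polynomial in $Z$. By Lemma \ref{lem:span} we may assume that $\ell_0,\dots,\ell_{N-1}$ are independent. Their common kernel is spanned by a vector $T(y,Z)$ which is polynomial in $Z$, and
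\begin{equation}\label{eq:reflect}
H(x)=[T(y,F(x))]\qquad\text{for }x\in Q_y .
\end{equation}
Moreover, the polynomial $W(y,Z)=\ell_N(y,Z)\,T(y,Z)$ vanishes for $Z\in F(Q_y)$.

We claim that the curves $F(Q_y)$ lie on algebraic curves of bounded degree. For each $d$, the points $y$ for which $F(Q_y)$ lies on a curve of degree $d$ form an analytic set. So if the claim fails, the set $E$ of those $y$ for which $F(Q_y)$ is Zariski dense in $\Pi_y$ is dense in $U$, by Baire's theorem.

In that case $W(y,\cdot)$ vanishes on $\Pi_y$ for $y\in E$, and hence for all $y$. Since $W$ is a Wronskian along $\Gamma_Z$, the point $\hat H(Z)=[T(y,Z)]$ does not depend on $y\in\Gamma_Z$. We obtain a holomorphic germ $\hat H:\PP^3\to\PP^N$ at $F(o)$ with
\[
\hat H\circ F=H,\qquad \hat H(\Pi_y)\subset H(y)^\perp .
\]

Fix $x\in E$. Among the planes through $F(x)$, those which $\hat H$ maps into a hyperplane form a Zariski closed set, given by rank conditions on Taylor coefficients at $F(x)$. This set contains the Zariski dense family $\{\Pi_y:y\in Q_x\}$, so it contains all planes through $F(x)$. By continuity, $\hat H$ maps every plane $\Pi$ near $\Pi_o$ into a hyperplane $\hat H'(\Pi)$. By Lemma \ref{lem:span} this hyperplane is unique, and so it depends holomorphically on $\Pi$.

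Fix a line $\Lambda_0$ with $F(o)\in\Lambda_0\subset\Pi_o$. For a line $\Lambda$ near $\Lambda_0$, the vectors $\hat H(Z)$ with $Z\in\Lambda$ are annihilated by the covectors $\hat H'(\Pi)$ with $\Pi\supset\Lambda$. As $N+1\leq5$, one of these two families spans at most two dimensions. Both conditions are analytic in $\Lambda$, so one of them holds for all $\Lambda$ near $\Lambda_0$. The holomorphic map $Z\mapsto\hat H'(Z^\perp)^\perp$ also sends $F(x)$ to $H(x)$. Replacing $\hat H$ by it if necessary, we may assume that $\hat H$ maps lines into lines.

Then all second derivatives of $\hat H$ lie in the span of $\hat H$ and its first derivatives, at a general point. This span is therefore constant. Since $H$ is full, $N=3$ and $\hat H$ has generic rank three. A local biholomorphism preserving lines is projective, so $H=A\circ F$ with $A$ linear. Since $A\Pi_y=H(y)^\perp$, each $F(y)$ is an eigenvector of the operator comparing the first Hermitian form with the pull-back of the second. As $U$ is connected and $F$ is full, this operator is scalar. So $F$ and $H$ are congruent, contrary to ($*$). The claim follows.

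By \eqref{eq:reflect}, the curves $(F,H)(Q_y)$ now lie on irreducible algebraic curves of degree at most some $\delta$ in an affine chart. Choose two one-parameter families of Segre curves which form a coordinate net near $o$, and any three affine coordinates of $(F,H)$. Take $n$ with $\binom{n+3}{3}>(n\delta+1)^2$. Then some nonzero polynomial of degree $n$ in these three coordinates vanishes on $n\delta+1$ curves of the first family. By B\'ezout's theorem it vanishes on every curve of the second family, hence identically. So any three coordinates are algebraically dependent.
\end{proof}

Let $Y$ be a desingularization of this surface, so that $F$ and $H$ are morphisms on $Y$. After moving $o$, the image of $U$ lies in the smooth locus, and we regard $U$ as an open subset of $Y$. Let $D_F\subset Y\times\bar Y$ be the divisor $\langle F(x),F(y)\rangle=0$, and define $D_H$ in the same way. Since $F$ and $H$ are full morphisms, every component of these divisors dominates both factors.

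The Zariski closure $X$ of $\MM$ is a common irreducible component of $D_F$ and $D_H$, of multiplicity one. All three divisors are symmetric under $(x,y)\mapsto(y,x)$. Let $C_y$ be the Zariski closure of $Q_y$. By Proposition \ref{prop:alg}, $F$ maps a general $C_y$ birationally onto its image. If $N=3$, the same holds for $H$ by symmetry. Since distinct Segre curves meet, $C_y^2>0$. We also note:
\begin{equation}\label{eq:notone}
\text{a general }C_y\text{ is not a smooth rational curve with }C_y^2=1 .
\end{equation}
Otherwise $Y$ would be rational, and $|C_y|$ would map it birationally to $\PP^2$ and the Segre curves to lines, contrary to (S1).

\section{The Three Types of Plane Sections}\label{sec:types}

Let $S=F(Y)$, let $m$ be its degree, and let $k$ be the degree of $F:Y\to S$. For general $y\in U$ we write $C=C_y$ and $D=F^*\Pi_y$. Thus $D$ is the fibre of $D_F$ over $y$, and $D^2=km$.

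\begin{proposition}\label{prop:types}
The mapping $F$ is of one of the following types.
\begin{itemize}
\item[(I)] $k=1$ and $D=C$. Thus $C^2=m$.
\item[(II)] $k=1$, $m\geq4$ and $D=C+R_y$. Here $R_y$ is a fibre of a ruling of $Y$ and is mapped onto a line, and $C$ is a section of this ruling with $C^2=m-2$.
\item[(III)] $k=2$, $m=4$ and $D=C+\iota C$, where $\iota$ is the birational covering involution. The curve $C$ is smooth with $C^2=2$, and the planes $\Pi_y$ are the tangent planes of $S$.
\end{itemize}
\end{proposition}

\begin{proof}
The planes $\Pi_y$, $y\in Y$, form a surface $S^\perp$ in the dual space, which is antilinearly isomorphic to $S$. They have no common point, so a general one avoids any given finite set. In particular, $D$ meets no contracted curve. The divisor $D$ is reduced, because the planes tangent to $S$ along a curve, or containing a given curve, form families of dimension at most one. It is connected, being nef and big. If it is irreducible, we have type (I), since $F$ is birational on $C$.

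Assume that $D$ is reducible, and hence singular. Outside finitely many curves and points of $S$, the map $F$ is an unramified covering of a smooth surface. If $\Pi_y$ meets one of these curves transversally at a general point, then $D$ is smooth above that point. So $\Pi_y$ is tangent to $S$ or to a fixed curve $B\subset S$. In other words, $S^\perp$ is the dual variety $S^\vee$ or $B^\vee$.

\smallskip
\emph{Case A: $S^\perp=S^\vee$.} By biduality, $\Pi_y$ is tangent to no fixed curve. It is tangent to $S$ at a single general point, where $\Gamma=S\cap\Pi_y$ has an ordinary node. The only singularities of $D$ are the $k$ nodes above this point. Let $F(C)$ contain $\nu$ of the two branches of the node. Since $C$ meets $D-C$, it follows that $\nu\geq1$, that $C$ is smooth, and that $C\cdot(D-C)=\nu$.

If $\Gamma$ is irreducible, then $m\geq3$, $k\geq2$, $\nu=2$ and $C^2=m-2$. The Hodge index theorem gives $km(m-2)\leq m^2$. For $m=3$ the curve $C$ is rational, contrary to \eqref{eq:notone}. So $m=4$ and $k=2$, which is type (III).

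If $\Gamma$ is reducible, its preimage in a desingularization of $S$ is connected and has a single node. So it has two components, of degrees $m_1=\deg F(C)$ and $m_2$. They meet once and have self-intersections $m_1-1$ and $m_2-1$. The index theorem gives $(m_1-1)(m_2-1)\leq1$. On $Y$ we have $\nu=1$ and $C^2=m_1-1$, so $m_1\geq3$ by \eqref{eq:notone}. Hence $m_2=1$ and $m\geq4$. The index theorem on $Y$ reads $km(m-2)\leq(m-1)^2$, so $k=1$. Finally, $D-C$ is a smooth rational curve of self-intersection zero, hence a fibre of a ruling. This is type (II).

\smallskip
\emph{Case B: $S^\perp=B^\vee$.} Now $S$ is also the dual of a curve, so it is a cone or a tangent surface. The plane $\Pi_y$ is tangent to $B$ at a single point $b$, with contact of order two, and it is tangent to no other fixed curve. Let $Y_0\to S$ be the birational $\PP^1$-bundle formed by the lines of $S$. After blowing up $Y$ we have a morphism $\pi:Y\to Y_0$ of degree $k$.

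The preimage of $\Pi_y$ in $Y_0$ consists of a section $\Gamma_0=\pi(C)$ and possibly some fibres. If a fibre occurs, then $S$ is not a cone, because $\Pi_y$ avoids the vertex. By biduality $S$ is then the tangent surface of $B$, and the only fibre is the tangent line at $b$. For $k=1$ a fibre must occur, and we get type (II), with $m\geq4$ by \eqref{eq:notone}. It remains to exclude $k\geq2$.

We first show that $\pi^{-1}(\Gamma_0)$ consists of $k$ curves birational to $\Gamma_0$, by a monodromy argument in the spirit of Nori \cite{nori}. Let $X_0$ be the image of $X$ in $Y_0\times\bar Y_0$. The components of a general fibre over $\bar Y_0$ are deformations of $\Gamma_0$, so this fibre is $\Gamma_0$. By symmetry, both projections have irreducible general fibres.

Let $\mathcal G$ be the group of the Galois closure of $\pi$. Pulling this closure back by the first projection gives an irreducible $\mathcal G$-cover $\hat X\to X_0$. The algebraic closure of $\C(\bar Y_0)$ in $\C(\hat X)$ is stable under $\mathcal G$, and its fixed field is $\C(\bar Y_0)$. So it is Galois with group $\mathcal G/\mathcal N$ for a normal subgroup $\mathcal N$. This subgroup is the stabilizer of each component of a general fibre of $\hat X\to\bar Y_0$. Thus $\mathcal N$ is the monodromy group of $\pi$ over $\Gamma_0$. It fixes the sheet given by $C$. Being normal, it fixes all sheets, as asserted.

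Consequently, $\Gamma_0$ is nowhere transversal to the branch curve of $\pi$. On the other hand, $\pi^{-1}(\Gamma_0)$ is connected because $\Gamma_0^2>0$. So $\Gamma_0$ meets a component $B_1$ of the branch curve and is tangent to it. It follows that $B_1$ lies over $B$.

Suppose that $B$ is not a conic. Then $\Pi_y$ meets $B$ transversally at a point $b'\neq b$. If $S$ is the tangent surface of $B$, then $B$ is not planar, and we can take $b'$ off the tangent line at $b$. Above $b'$ the curves $\Gamma_0$ and $B_1$ meet transversally, a contradiction. So $B$ is a conic and $S$ is a quadric cone. But then $C$ is smooth and rational with $0<C^2=2-C\cdot(D-C)\leq1$, contrary to \eqref{eq:notone}.
\end{proof}

For type (I) we have $D_F=X$. For type (II) we have $D_F=X+R$, where $R$ is an irreducible symmetric divisor with fibres $R_y$.

\section{Polar Lines and the Gap Theorem}\label{sec:gap}

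Let $F$ be of type (I) or (II). A general line $\Lambda\subset\PP^3$ meets $S$ in points $F(x_1),\dots,F(x_m)$. Its polar line $\Lambda^\perp$, which is also general, meets $S$ in points $F(y_1),\dots,F(y_m)$. All pairs $(x_i,y_j)$ lie on $D_F$.

The triples $(x,y,\Lambda)$ with $F(x)\in\Lambda\subset\Pi_y$ form a $\PP^1$-bundle over $D_F$. It has dimension four, as does the Grassmannian of lines. Hence each $(x_i,y_j)$ is a general point of a component of $D_F$.

\begin{lemma}\label{lem:trisecant}
Let $F$ be of type \emph{(I)} or \emph{(II)}. If $N=4$ and $D_F\leq D_H$, then $\deg F(C)\leq2$.
\end{lemma}

\begin{proof}
The spans of $H(x_1),\dots,H(x_m)$ and of $H(y_1),\dots,H(y_m)$ are orthogonal subspaces of $\C^5$. They have the same dimension, because both lines are general. So this dimension is at most two, and the points $H(x_i)$ are collinear.

A general line in a general plane $\Pi_y$ is a general line of $\PP^3$. If $\deg F(C)\geq3$, such a line cuts out at least three points of $C$. Any two of them form a general pair, so their images under $H$ are distinct. Thus a general secant of $H(C)$ is a trisecant. By the trisecant lemma, $H(C)$ is a plane curve. This contradicts Lemma \ref{lem:span}.
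\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $F$ be of type \emph{(II)}. If $D_F\not\leq D_H$, then $m\leq N+1$.
\end{lemma}

\begin{proof}
In the plane $\Pi_{y_j}$, the line $\Lambda$ meets the line $F(R_{y_j})$ in one point. So for each $j$ there is exactly one $i$ with $(x_i,y_j)\in R$. By symmetry, for each $i$ there is exactly one such $j$. We renumber so that these are the pairs $(x_i,y_i)$. All other pairs lie on $X\subset D_H$. The pairs $(x_i,y_i)$ do not lie on $D_H$, since they are general points of $R$. Hence the $m\times m$ matrix $\langle H(x_i),H(y_j)\rangle$ is diagonal and invertible. Its rank is at most $N+1$.
\end{proof}

\begin{proposition}\label{prop:two}
Let $N=3$. Then $C$ is smooth with $C^2=2$, and both $F(Y)$ and $H(Y)$ have degree two or four. After possibly interchanging $F$ and $H$, the mapping $F$ is of type \emph{(II)} or \emph{(III)} and $D_F\neq X$.
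\end{proposition}

\begin{proof}
If $D_F=D_H$, then $F$ and $H$ are given by sections of the same line bundle, and $P_F$ and $P_H$ are proportional. So the mappings are congruent, which is excluded. We may therefore assume that $D_F\not\leq D_H$. Then $D_F\neq X$, and $F$ is not of type (I). If it is of type (II), then $m=4$ by Lemma \ref{lem:diagonal}. In both remaining cases $C$ is smooth with $C^2=2$. Proposition \ref{prop:types}, applied to $F$ and to $H$, now gives the degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We start with (ii). By Lemma \ref{lem:trans}, assumption ($*$) holds with $N=4$. If $F$ is of type (I), then $D_F=X\leq D_H$, and $S$ is a quadric by Lemma \ref{lem:trisecant}. If $F$ is of type (II), then $\deg F(C)=m-1\geq3$. So $D_F\not\leq D_H$ by Lemma \ref{lem:trisecant}, and $m\leq5$ by Lemma \ref{lem:diagonal}. If $F$ is of type (III), then $S$ and $S^\vee=S^\perp$ are quartics.

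For (i), note that the nontrivial mappings in the lists of Faran and Lebl \cite[Theorem 1.3]{reiter} have their images on planes, quadric cones and cubic surfaces. So $M$ is not spherical. By (ii), $H$ is not full. By Lemma \ref{lem:trans}, it is a full mapping into a hyperquadric in a hyperplane of $\PP^4$. By Proposition \ref{prop:two} it is congruent to $F$ near $o$. The identity theorem extends this to $U$.
\end{proof}

\section{Tubes over Curves of Genus Two}\label{sec:tubes}

\subsection{Segre Curves of Positive Genus}
The next argument is close to the study of irregular surfaces with moving curves of small self-intersection in \cite{ccm}.

\begin{proposition}\label{prop:tube}
Assume $(*)$ with $N=3$. If $C$ has genus $g\geq1$, then after moving $o$ the hypersurface $M$ is a tube as in Theorem \ref{thm:class} \emph{(i)}.
\end{proposition}

\begin{proof}
\emph{Step 1: the irregularity of $Y$.} Fix a general $C=C_{y_0}$. We claim that the divisors $C_y\cap C$ are Zariski dense in $\Sym^2C$. For a general $x\in Q_{y_0}$, the curves $C_y$ with $y\in Q_x$, $y\neq y_0$, meet $C$ transversally at $x$. If the claim failed, they would all pass through a second point $x'$. By Lemma \ref{lem:span} this gives $F(x')=F(x)$ and $H(x')=H(x)$, which is impossible for $x\in U$.

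It follows that the restrictions of the classes $C_y-C\in\Pic^0(Y)$ generate $\Pic^0(C)$. The restriction map has finite kernel, since $C$ is nef and big. So $Y$ has irregularity $g$, and the $C_y$ are not all linearly equivalent. If $\alpha:Y\to A$ is the Albanese map, then the Jacobian of $C_y$ maps to $A$ by an isogeny.

\smallskip
\emph{Step 2: the Segre equation.} We show that in suitable local coordinates the Segre curves satisfy
\begin{equation}\label{eq:ode}
(w'')^2=h(w'),\qquad h\in\C[p],\quad\deg h\leq6 .
\end{equation}

Suppose first that $\alpha(Y)$ is a surface. The lattice $H_1(C_y,\mathbb Z)\subset H_1(A,\mathbb Z)$ and its intersection form are locally constant in $y$. By Torelli's theorem and continuity, $\alpha(C_y)=\alpha(C)+\tau(y)$ for $y$ near $y_0$. The map $\tau$ has generic rank two, since $\alpha$ is generically finite and the $C_y$ are distinct. So for each $a\in\alpha(C)$ the points $a+\tau(y)$ are Zariski dense in $\alpha(Y)$. Thus $\alpha(Y)$ is invariant under $\alpha(C)-\alpha(C)$, which generates $A$. Hence $A=\alpha(Y)$ and $g=2$. Write $C$ as $\eta^2=h(\xi)$. In linear coordinates on $A$, the Segre curves satisfy $dz=d\xi/\eta$ and $dw=\xi\,d\xi/\eta$. So $w'=\xi$ and $w''=\eta$, which is \eqref{eq:ode}.

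Now suppose that $\alpha(Y)$ is a curve $B$, which is then smooth of genus $g$. Assume $g\geq2$. Then each $C_y\to B$ is an isomorphism. The normal bundle $N_y$ of $C_y$ has degree two and two independent sections, so it is the unique $g^1_2$ of $B$. Write $\OO(C_y-C)=\alpha^*L_y$. Both $\OO(C)|_{C_y}$ and $\OO(C_y)|_C$ correspond to the divisor $\alpha(C\cap C_y)$. Therefore $N_y=N_{y_0}\otimes L_y^2$. This is impossible, as $L_y$ is not constant.

So $g=1$ and $K_Y\cdot C=-2$, and hence $\alpha$ is a ruling. The covering $C\to B$ is unramified. After base change by it, $C$ splits into disjoint curves of positive self-intersection, one for each sheet. By the index theorem there is only one sheet, so $C$ is a section. In each reducible fibre we contract all components which do not meet $C$. We obtain a geometrically ruled surface on which $C^2=2$, so its invariant $e$ is $0$ or $2$. If $e=2$, the $C_y$ are disjoint from the negative section. They are then linearly equivalent, contrary to Step 1. So $e=0$, and $C_y$ meets each section of self-intersection zero once.

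Let $\sigma,\zeta,\wp$ be the Weierstrass functions of $B$. If the bundle is decomposable, the $C_y$ are graphs of meromorphic sections, with one zero and one pole, of a fixed line bundle of degree zero. If it is indecomposable, they are sections with one simple pole of the nontrivial affine $\C$-bundle over $B$. With a logarithmic fibre coordinate in the first case, they are
\[
w=\log\frac{\sigma(z-s-a)}{\sigma(z-s+a)}+t\qquad\text{or}\qquad w=\zeta(z-s)+t,
\]
where $a$ is fixed and $s,t$ vary. In both cases $w'$ is a translate of a fixed elliptic function of order two. This gives \eqref{eq:ode} with $\deg h\leq4$.

\smallskip
\emph{Step 3: the real structure.} An infinitesimal symmetry $v$ of the Segre equation induces a vector field $v'$ on the parameter space $\bar U$, and $v+v'$ is tangent to $\MM$. The map $v\mapsto\overline{v'}$ is an antilinear involution of the symmetry algebra $\mathfrak g$. Its fixed elements are the infinitesimal automorphisms of $M$. So $\dim\mathfrak g\leq3$ by (S2).

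By \eqref{eq:ode}, $\mathfrak g$ contains the algebra $\mathfrak a$ of translations. Suppose that $\bar{\mathfrak a}\neq\mathfrak a$. Then $\mathfrak g=\mathfrak a+\bar{\mathfrak a}$ has dimension three, and $\mathfrak a\cap\bar{\mathfrak a}$ is a central line. The form of \eqref{eq:ode} is preserved by linear changes of coordinates, so we may assume that $\partial_w$ is central. Every symmetry of $w''=\Phi(p)$ is then of the form $a(z)\partial_z+b(z)\partial_w$, with
\[
b''-a''p-2a'\Phi=(b'-a'p)\Phi' .
\]
Differentiating twice in $p$ gives $(b'-a'p)\Phi'''=0$. By (S1), $a$ and $b$ are constant, which contradicts $\dim\mathfrak g=3$.

So $\mathfrak a$ has a basis of infinitesimal automorphisms of $M$. In the corresponding linear coordinates, $M$ is a tube $\im w=\varphi(\im z)$. On its Segre curves $w'=\varphi'$ and $w''=\varphi''/(2i)$. Hence $(\varphi'')^2=-4h(\varphi')$. The polynomial $-4h$ is real, since it is real on an interval.
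\end{proof}

\subsection{Construction of the Mappings}
The model for the next construction is the classical fact that, for a theta function of genus two, $\theta(u+v)\theta(u-v)$ has rank four and defines the Kummer surface. We use an algebraic version which also covers singular curves.

\begin{proposition}\label{prop:construct}
Every germ of a nonspherical tube as in Theorem \ref{thm:class} \emph{(i)} has infinitely many pairwise non-congruent full mappings into a hyperquadric in $\PP^3$.
\end{proposition}

\begin{proof}
By (S1), $f$ is not a square, so the curve $\Gamma:\eta^2=f(\xi)$ is irreducible. Put $\iota(\xi,\eta)=(\xi,-\eta)$ and $\omega=(1,\xi)\,d\xi/\eta$. The base of the tube is parametrized, up to a translation, by $\int_{R_0}^R\omega$. Here $R=(\varphi',\varphi'')$ is a real point of $\Gamma$ near $R_0=(\xi_0,\eta_0)$.

\smallskip
\emph{The first factor.} Let $e$ be a positive real quadratic polynomial prime to $f$, and put $c=\eta_0+K(\xi-\xi_0)e(\xi)$. For large real $K$, the polynomial $c^2-f$ has six simple roots, none of them a root of $f$. So the cubic $\eta=c(\xi)$ cuts $\Gamma$ in two real points $R_0,R_1$ and four non-real points $P_1^0,P_2^0,\bar P_1^0,\bar P_2^0$. For $P_1,\dots,P_4$ near these four points,
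\[
u=\int_{P_1^0}^{P_1}\omega+\int_{P_2^0}^{P_2}\omega,\qquad v=\int_{\bar P_1^0}^{P_3}\omega+\int_{\bar P_2^0}^{P_4}\omega
\]
are local coordinates. We have $v=\bar u$ if $(P_3,P_4)=(\bar P_1,\bar P_2)$.

Let $V_1$ be the space of linear combinations of $1,\xi,\xi^2,\xi^3,\eta$ which vanish at $R_1$. Let $\Delta_1$ be the determinant of a real basis of $V_1$ at $P_1,\dots,P_4$. If the cubic varies, its six intersection points satisfy
\[
\sum\xi_i^j\,\frac{d\xi_i}{\eta_i}=-2\sum\frac{\xi_i^j\,(dc)(\xi_i)}{(c^2-f)'(\xi_i)}=0,\qquad j=0,1 .
\]
The three-dimensional family of cubics through $R_1$ therefore shows that $\Delta_1$ vanishes on the hypersurface $u+v=-\int_{R_0}^R\omega$. This is the complexification of the tube in the coordinates $(z,w)=-2iu$.

\smallskip
\emph{The second factor.} Regard $f$ as a binary sextic. We write $f=g_1g_2$, where $g_1,g_2$ have odd degrees, are both real or are conjugate, and have a greatest common divisor of degree at most one. This is possible as follows.
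\begin{itemize}
\item If $f$ has a real linear factor $l$ of odd multiplicity $\mu$, take $g_1=l^\mu$.
\item Otherwise, if $f$ has a real linear factor $l$, take $g_1=l$.
\item If $f>0$, let $g_1$ collect the roots in the upper half-plane.
\end{itemize}
Choose local roots $\alpha=\sqrt{g_1}$ and $\beta=\sqrt{g_2}$ with $\alpha\beta=\eta$, compatibly with conjugation. Set
\[
V_2=\{a\alpha+b\beta:\ 2\deg a+\deg g_1\leq5,\ \ 2\deg b+\deg g_2\leq5\},
\]
a space of dimension four. Let $\Delta_2$ be the determinant of its monomial basis at $P_1,P_2,\iota P_3,\iota P_4$, where $\iota$ changes the sign of $\beta$. Define
\[
\Psi(u,v)=\frac{\Delta_1\Delta_2}{(\xi_1-\xi_3)(\xi_1-\xi_4)(\xi_2-\xi_3)(\xi_2-\xi_4)} .
\]
As $\Gamma$ is irreducible, $\Psi\not\equiv0$. The column of $\Delta_2$ at $\iota\bar P$ is obtained from the conjugate of the column at $P$ by a constant real matrix $E$ with $E^2=\pm1$. Hence $\Psi(u,\bar u)$ is real or purely imaginary, according to the sign of $\det E$. It vanishes on the tube.

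\smallskip
\emph{The rank.} We claim that $\Psi$ has rank at most four. This is a closed condition, so we may perturb $g_1,g_2$ and assume that $\Gamma$ is smooth of genus two. Then $V_1$ and $V_2$ consist of sections of line bundles of degree five.

Fix $P_3,P_4$. As a function of $P_1$, the numerator vanishes at $P_3,P_4,\iota P_3,\iota P_4$, which are the zeros of the denominator. So in each of $P_1$ and $P_2$, the function $\Psi$ is a section of a line bundle $\mathcal L$ of degree six, which does not depend on $P_3,P_4$. It is symmetric in $P_1,P_2$ and vanishes for $P_1=P_2$. Thus it lies in the kernel of
\[
\Sym^2H^0(\mathcal L)\to H^0(\mathcal L^2).
\]
This map is surjective by Castelnuovo's theorem, since $\deg\mathcal L\geq2g+1$. So the kernel has dimension $15-11=4$, which proves the claim. By Lemma \ref{lem:trans}, a constant multiple of $\Psi$ equals $P_F$ for a full mapping $F$ into a hyperquadric in $\PP^3$.

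\smallskip
\emph{Non-congruence.} The translations $u\mapsto u+is$, $s\in\R^2$, preserve the tube. Congruent mappings have the same tensor $\partial_u\partial_v\log\Psi$. If small translates of $F$ gave only finitely many classes, this tensor would be invariant under the two vector fields $\partial_{u_j}-\partial_{v_j}$. The tensor and the fields are rational on $\Gamma^4$. So the fields would be tangent to each component of $\{\Psi=0\}$ which dominates both factors $\Gamma^2$.

A general element $a\alpha+b\beta$ of $V_2$ has at least four moving zeros, by our condition on the common divisor. They are simple and have distinct coordinates $\xi_i$. Letting four of them be $P_1,P_2,\iota P_3,\iota P_4$, we obtain a component $Z$ of $\{\Psi=0\}$. It dominates both factors by the general position theorem.

Write $a^2g_1-b^2g_2=(l_0+l_1\xi)\prod_{i=1}^4(\xi-\xi_i)$, where $(l_0,l_1)\neq0$. Differentiating at the zeros $(\xi_i,\eta_i)$ and using $a\alpha=-b\beta$ there, we get
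\[
\sum_{i=1}^4(l_0+l_1\xi_i)\frac{d\xi_i}{\eta_i}=2\sum_{i=1}^4\frac{(b\,da-a\,db)(\xi_i)}{\prod_{j\neq i}(\xi_i-\xi_j)}=0,
\]
because the numerator has degree at most two. So $l_0(du_1-dv_1)+l_1(du_2-dv_2)$ vanishes on $Z$. The two fields cannot both be tangent to $Z$, a contradiction.
\end{proof}

\section{Proof of the Classification}\label{sec:final}

We use a formula from linear algebra. Let $E$ carry a nondegenerate Hermitian form, and let $K\subset E^*$ be a subspace on which the dual form has rank $r$. Then the form on the annihilator of $K$ has rank
\begin{equation}\label{eq:rank}
\dim E-2\dim K+r .
\end{equation}

\begin{lemma}\label{lem:quadric}
Let $\rho_0=\langle Z,Z\rangle$ be a nondegenerate Hermitian form on $\C^4$, and let $S_0=\{q=0\}$ be an irreducible quadric.
\begin{itemize}
\item[(a)] There is a nondegenerate Hermitian form $\lambda$ in the parameter $[t_0:t_1]$ of a ruling of $S_0$ such that $\lambda\rho_0$ has rank four on $S_0$ if and only if condition \emph{(ii)} of Theorem \ref{thm:class} holds.
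\item[(b)] Let $J\neq\pm1$ be a linear involution which preserves $\rho_0$ up to sign. Then $\langle JZ,Z\rangle\rho_0$ has rank four on $S_0$ if and only if $J$ is as in condition \emph{(iii)} of Theorem \ref{thm:class}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose the parameter so that $\lambda=|t_0|^2\pm|t_1|^2$ up to a constant. A ruling with a parameter amounts to a representation $q=ad-bc$, with $t_1/t_0=b/a=d/c$ on $S_0$. The linear relations on $S_0$ among the eight products $t_iZ_j$ are spanned by $t_1a-t_0b$ and $t_1c-t_0d$. By \eqref{eq:rank}, the rank is four exactly if this plane is isotropic. This says that the Gram matrices of $(a,c)$ and $(b,d)$ differ by the factor $\mp1$.

(b) Up to a constant, the product is a Hermitian form on $\Sym^2\C^4$. It is given by the operator $\Theta=\frac12(J\otimes1+1\otimes J)$, whose eigenvalues are $0$ and $\pm1$. Its rank is six if the eigenspaces of $J$ are two-dimensional, and seven otherwise. The surface $S_0$ spans the hyperplane $q=0$ of $\Sym^2\C^4$. By \eqref{eq:rank}, restriction to this hyperplane lowers the rank by at most two. It lowers the rank by two exactly if $q$ annihilates $\ker\Theta$ and $\langle\Theta q,q\rangle=0$. The first condition means that $q$ is $J$-invariant, and $\Theta q=q(Z,JZ)$.
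\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The sphere is the tube (i) with $f$ constant. So we may assume ($*$) with $N=3$. The point $o$ can be taken in any open subset of $M$. By Propositions \ref{prop:two} and \ref{prop:tube} it remains to treat the following case: $C$ is smooth and rational with $C^2=2$, the mapping $F$ is of type (II) or (III), and $D_F=X+R$ with $R\neq0$. The general fibre of $X$ is then $C_y$.

The surface $Y$ is rational, and $|C|$ defines a birational morphism $F_0$ onto a quadric $S_0\subset\PP^3$. Since $Y$ has irregularity zero, $X$ is the zero divisor of a sesquilinear form $\rho_0(F_0(x),F_0(y))$. By symmetry we can scale $\rho_0$ to be Hermitian. It is nondegenerate by Lemma \ref{lem:trans}. So $M$ is locally the intersection of $S_0$ with the hyperquadric $\rho_0=0$.

If $F$ is of type (II), then $F_0$ maps the curves $R_y$ to the lines of a ruling of $S_0$. The divisor $R$ is the pull-back of an irreducible symmetric curve of bidegree $(1,1)$, given by a nondegenerate Hermitian form $\lambda$. So $P_F$ is a multiple of $\lambda\rho_0$. Lemma \ref{lem:quadric} (a) gives case (ii).

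If $F$ is of type (III), then $R=(\iota\times1)X$. By symmetry also $R=(1\times\iota)X$. So the functions $\rho_0(F_0(\iota x),F_0(y))$ and $\rho_0(F_0(x),F_0(\iota y))$ differ by a factor which is a function of $x$ times a function of $y$. Since $F_0$ is full, it follows that $F_0\circ\iota=J\circ F_0$ with $J$ linear. We normalize $J^2=1$. Then $J\neq\pm1$, and $J$ preserves $\rho_0$ up to sign. Now $P_F$ is a multiple of $\rho_0(JZ,Z)\rho_0(Z,Z)$. Lemma \ref{lem:quadric} (b) gives case (iii).

We turn to the converse. Spherical hypersurfaces have non-congruent mappings by Faran's theorem, and nonspherical tubes are covered by Proposition \ref{prop:construct}. Let $M$ be nonspherical and as in (ii) or (iii). The inclusion of the quadric is a full mapping with function $\rho_0$. Lemma \ref{lem:quadric} provides a second real function of rank four which vanishes on $M$, and hence a second full mapping. The quotient of the two functions has rank two or four, so it is not of the form $\pm|h|^2$. The two mappings are therefore not congruent.
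\end{proof}

\end{document}
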